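\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Lead}{\mathcal{L}}
\newcommand{\Ball}{\mathcal{E}}
\title{Dual curvature measures and kinematic formulas in indefinite signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The kinematic integrals of a pseudo-euclidean space diverge, because the group $\mathrm O(p,q)$ has infinite volume. We weight them with a complex power of a principal minor and continue in the exponent. Working with dual curvature measures, we find the leading term at exponent zero in every signature. The result is a principal kinematic formula in terms of pseudo-euclidean intrinsic volumes, together with a local version for all smooth translation invariant curvature measures.
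\end{abstract}

\maketitle

\section{Introduction}

Let $\R^{p,q}$ denote the space $\R^n=\R^p\oplus\R^q$ with the quadratic form $Q(x)=|x_+|^2-|x_-|^2$, and let $G=\mathrm O(p,q)$. By $A,B$ we denote convex bodies with smooth boundary of positive Gauss curvature. For $g\in G$ we have
\begin{displaymath}
\int_{\R^n}\chi\big(A\cap(gB+x)\big)\,dx=\sum_{l=0}^nV_l(g),\qquad V_l(g):=\binom nlV\big(A[n-l],-gB[l]\big),
\end{displaymath}
where $V$ is the mixed volume. The terms $V_0=\vol A$ and $V_n=\vol B$ are constant. If $q=0$, the principal kinematic formula \cite{schneider} states that the mean of $V_l$ over $G$ is
\begin{displaymath}
c_{n,l}\,\mu_{n-l}(A)\mu_l(B),\qquad c_{n,l}:=\binom nl^{-1}\frac{\omega_l\omega_{n-l}}{\omega_n}.
\end{displaymath}
Here $\mu_l$ is the $l$-th intrinsic volume and $\omega_l$ is the volume of the unit ball of $\R^l$.

From now on let $p,q\geq1$. The functionals which should appear in an analogous formula were found by Alesker and Faifman in Lorentz signature, and by Bernig and Faifman in general.

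\begin{Theorem}[\cite{alesker_faifman,bernig_faifman}]
For $0<l<n$, the space of translation invariant and $G$-invariant generalized valuations of degree $l$ has dimension two.
\end{Theorem}

A basis is given by the real and imaginary parts of the complex valued intrinsic volume $\mu_l$ of Bernig, Faifman and Solanes \cite{bfs_pseudo}, which we recall in Section \ref{sec_background}. Crofton formulas for these valuations were obtained in \cite{faifman,bfs_crofton}, after earlier results in Lorentz signature such as \cite{birman,solanes_teufel}. To our knowledge, the principal kinematic formula itself has remained open. The Haar integral of $V_l$ diverges, and so does the volume of the stabilizer of a generic subspace. Anjos and Nascimento \cite{anjos_nascimento} integrate over some non-compact groups against a Gaussian weight, but their formulas involve valuations which are only invariant under a compact subgroup.

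To give a meaning to the integral, let $g_{--}$ be the lower right $q\times q$ block of $g$ and set
\begin{displaymath}
\Psi(g):=|\det g_{--}|,\qquad N(s):=\int_G\Psi^{-s}dg,\qquad \E_s[\phi]:=\frac1{N(s)}\int_G\phi\,\Psi^{-s}dg.
\end{displaymath}
For large real $s$, this is the mean with respect to a probability measure, which is not invariant. Haar measure corresponds to $s=0$, and we reach this point by analytic continuation.

The answer depends on the parities of $p,q,l$. We define an integer $e_l$ and a real bilinear form $[\cdot,\cdot]_l$ on $\C$ as follows.
\begin{equation}\label{eq_table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|r|l}
\text{parities}&e_l&[a,b]_l\\\hline
n\text{ even},\ l+q\text{ odd}&0&\re(ab)\\
p,q,l\text{ odd}&1&\frac\pi2\im(a\bar b)\\
p,q,l\text{ even}&-2&\frac8{\pi^2}\im a\im b\\
n\text{ odd},\ ql\text{ even}&-2&\frac4{\pi^2}\im a\im b\\
n\text{ odd},\ ql\text{ odd}&-2&-\frac4{\pi^2}\re a\re b
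\end{array}
\end{equation}

Our first main theorem is the principal kinematic formula in arbitrary signature.

\begin{Theorem}\label{mainthm_global}
Let $0<l<n$. Then $\E_s[V_l]$ extends to a meromorphic function of $s\in\C$, and at $s=0$
\begin{displaymath}
\E_s[V_l]=c_{n,l}\,\big[i^{-q}\mu_{n-l}(A),\,\mu_l(B)\big]_l\;s^{e_l}+O(s^{e_l+1}).
\end{displaymath}
\end{Theorem}

The leading term does not change if $A$ and $B$ are moved independently by $G$, although $\Psi$ is not invariant. Since $\re\mu_l$ and $\im\mu_l$ are linearly independent, it does not vanish identically. If $p$ and $q$ are odd, there is no pole at all. For instance, in Minkowski space $\R^{3,1}$ we obtain
\begin{displaymath}
\E_0\Big[\int_{\R^4}\chi\big(A\cap(gB+x)\big)dx\Big]=\vol A+\vol B+\frac13\im\big(\mu_2(A)\mu_2(B)\big).
\end{displaymath}

We now turn to the local version. Let $\Phi$ be a smooth translation invariant curvature measure, and write $\Phi(B,f)$ for the integral of a smooth function $f$ against the measure attached to $B$. The intrinsic volume $\mu_l$ has a localization $C_l$. The unit ball of a positive definite form, continued analytically to $Q$, defines a linear functional $\Phi\mapsto\Phi(\Ball)$. Both are made explicit in Section \ref{sec_background}.

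\begin{Theorem}\label{mainthm_local}
Let $\Phi$ be homogeneous of degree $l$, where $0\leq l<n$, and let $\Phi$ and $f$ be real. Then $\E_s[\Phi(gB,f\circ g^{-1})]$ extends meromorphically to $\C$, and at $s=0$
\begin{displaymath}
\E_s\big[\Phi(gB,f\circ g^{-1})\big]=\binom nl^{-1}\frac{\omega_{n-l}}{\omega_n}\,\big[\Phi(\Ball),\,C_l(B,f)\big]_l\;s^{e_l}+O(s^{e_l+1}).
\end{displaymath}
\end{Theorem}

This contains semi-local kinematic formulas. Indeed, curvature measures form a module over the algebra of smooth valuations \cite[Section 2]{bfs_complex}, and with $\nu_A:=\vol(\,\cdot\,-A)$ we have
\begin{displaymath}
\int_{\R^n}\Phi\big(gB\cap(A+x),f\circ g^{-1}\big)dx=(\nu_A\cdot\Phi)(gB,f\circ g^{-1}).
\end{displaymath}
The theorem applies to each component of $\nu_A\cdot\Phi$ of degree less than $n$, while the component of degree $n$ is invariant.

We borrow the notion of dual curvature measure from Bernig, Fu and Solanes \cite{bfs_dual}, who study kinematic formulas in the dual of the space of curvature measures. In the dual space, the pair $(B,f)$ becomes a tensor valued function of a covector. The non-compact stabilizer of the covector then acts on a finite-dimensional space, where averaging is an algebraic operation. What remains is an integral over two quadrics, which we expand in a hypergeometric series. Splitting a kinematic integral along the stabilizer of a normal vector goes back to Chern \cite{chern}. The weights $\Psi^{-s}$ are the Berezin kernels of harmonic analysis, see \cite{neretin}.

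We do not treat other weights or curved space forms. Nor do we treat the integrands $\mu_j(A\cap gB)$ with $0<j<n$, which are not smooth valuations.

\section{Background and notations}\label{sec_background}

We identify vectors and covectors by the euclidean product, and write $J$ for the matrix of $Q$ and $K:=\mathrm O(p)\times\mathrm O(q)$. In the Cartan decomposition of $g$, the number $\Psi(g)=|\det g_{++}|$ is the product of the hyperbolic cosines of the boosts. Hence $\Psi$ is invariant under $K\times K$ and under transposition, and $\|g\|=\|g^{-1}\|\leq2\Psi(g)$. All integrands below have polynomial growth, so their means converge for large $\re s$. Replacing $Q$ by $-Q$ exchanges $p$ and $q$ and preserves $G,K,\Psi$. Objects with index $-$ are obtained from those with index $+$ in this way. We write $(x)_j:=x(x+1)\cdots(x+j-1)$.

If $u$ is a function or distribution on $\R^n\setminus\{0\}$ which is homogeneous of degree $-n$, we put $\int u:=\int_{S^{n-1}}u$. The sphere may be replaced by any cross-section of the rays, with its cone measure. In particular $\int u$ is invariant under $G$. For continuous $u$ it is the sum of the integrals over the quadrics $\Sigma_\pm:=\{Q=\pm1\}$.

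The distributions $Q_\pm^\lambda$ on the sphere are meromorphic in $\lambda$, with simple poles at the negative integers \cite{gelfand_shilov}. The residue at $\lambda=-r-1$ is $(\pm1)^r\delta_r$, where $\delta_r:=(-1)^r\delta^{(r)}(Q)/r!$. The combination
\begin{equation}\label{eq_i0}
(Q-i0)^\lambda=Q_+^\lambda+e^{-i\pi\lambda}Q_-^\lambda
\end{equation}
is entire. Products of these distributions with negative powers of $Q$ are defined by continuation from large $\re\lambda$.

A smooth translation invariant curvature measure $\Phi$ of degree $l<n$ is given by integrating a translation invariant form of bidegree $(l,n-1-l)$ on $\R^n\times S^{n-1}$ over the normal cycle. Let $h$ be the support function of $B$. Parametrizing the normal cycle by $\xi\mapsto(\nabla h(\xi),\xi)$, we get
\begin{equation}\label{eq_pairing}
\Phi(B,f)=\int\tr(ST),\qquad T:=f(\nabla h)\,{\wedge^l}\nabla^2h.
\end{equation}
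Here $S$ is a smooth function with values in $\mathrm{End}(\wedge^l\R^n)$ which is homogeneous of degree $l-n$ and depends only on $\Phi$. The function $T$ represents the \emph{dual curvature measure} $\Phi\mapsto\Phi(B,f)$. It is homogeneous of degree $-l$, and $T(\xi)\in\wedge^l\xi^\perp\otimes\wedge^l\xi^\perp$. Writing $g$ also for $\wedge^lg$, the pair $(gB,f\circ g^{-1})$ corresponds to $\xi\mapsto gT(g^T\xi)g^T$.

For $\tau>0$, let $\Ball_\tau$ be the unit ball of the euclidean form $|x_+|^2+\tau|x_-|^2$, whose matrix we call $J_\tau$. Its support function is $\sqrt{Q^*_\tau}$, where $Q^*_\tau=|\xi_+|^2+\tau^{-1}|\xi_-|^2$. By a linear change of variables, Federer's curvature measure of degree $l$ for this form is
\begin{displaymath}
C_l^\tau(B,f)=\frac{\tau^{-q/2}}{(n-l)\omega_{n-l}}\int\tr(T\,{\wedge^l}J_\tau)\,(Q_\tau^*)^{(l-n)/2}.
\end{displaymath}
Both $C_l^\tau(B,f)$ and $\Phi(\Ball_\tau,1)$ extend holomorphically to $\tau\in\C\setminus(-\infty,0]$. As $\tau\to-1$ from the upper half-plane, they converge to
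\begin{align}
C_l(B,f)&:=\frac{i^{-q}}{(n-l)\omega_{n-l}}\int\tr(T\,{\wedge^l}J)\,(Q-i0)^{(l-n)/2},\label{eq_def_c}\\
\Phi(\Ball)&:=\int\tr(S\,{\wedge^l}J_\xi)\,(Q-i0)^{-l/2},\qquad J_\xi:=J-\frac{J\xi\xi^TJ}{Q(\xi)}.\label{eq_def_ball}
\end{align}
Note that $Q(\xi)\,{\wedge^l}J_\xi$ is a polynomial in $\xi$, because $J_\xi-J$ has rank one. We set $\mu_l(B):=C_l(B,1)$. This is the intrinsic volume of \cite{bfs_pseudo}, normalized to be $i^j$ times the volume on subspaces of signature $(l-j,j)$. The proofs use only the definition just given.

We need two results from invariant theory. Cayley's identity \cite{caracciolo} states that, on invertible $q\times q$ matrices $X$,
\begin{equation}\label{eq_cayley}
\det(\partial_X)\,|\det X|^\lambda=(\lambda)_q\,|\det X|^\lambda/\det X.
\end{equation}
Po\'enaru's theorem \cite{poenaru} states that every smooth equivariant map between finite-dimensional representations of a compact Lie group is a finite sum of polynomial equivariant maps with smooth invariant functions as coefficients.

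Finally, polynomial representations of an orthogonal group of any signature are completely reducible. The polynomials on such a group therefore carry a unique left invariant linear functional with $1\mapsto1$. It is also right invariant, and we call it the \emph{invariant mean}.

\section{Means of polynomials}

In this section we show that $\E_0$ agrees with the invariant mean on polynomials. We also compute the distribution of $g^T\xi$. The first lemma is Hua's classical computation \cite{hua}. It is also valid for $p=0$.

\begin{Lemma}\label{lemma_hua}
For each integer $m\geq0$, the quotient $N(s-2m)/N(s)$ is a rational function which is finite and non-zero at $s=0$. The last diagonal entry $c$ of $g_{--}^{-1}$ satisfies $|c|\leq1$, its odd moments vanish, and
\begin{displaymath}
\E_s[c^{2j}]=\frac{(\frac{s-p+1}2)_j\,(\frac12)_j}{(\frac{s+1}2)_j\,(\frac q2)_j}.
\end{displaymath}
\end{Lemma}

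\proof
The map $g\mapsto Z:=g_{+-}g_{--}^{-1}$ identifies $G/K$ with the $p\times q$ matrices of norm less than $1$. The invariant measure is $\det(I-Z^TZ)^{-n/2}dZ$, and $I-Z^TZ=(g_{--}^{-1})^Tg_{--}^{-1}$. Thus $Z$ has density proportional to $\det(I-ZZ^T)^{(s-n)/2}$.

Let $z$ be the last column of $Z$, and write the other columns as $(I-zz^T)^{1/2}W$. Then $\det(I-ZZ^T)=(1-|z|^2)\det(I-WW^T)$, and the Jacobian is $(1-|z|^2)^{(q-1)/2}$. By iteration,
\begin{displaymath}
N(s)=\mathrm{const}\cdot\prod_{k=0}^{q-1}\frac{\Gamma(1+\frac{s-n+k}2)}{\Gamma(1+\frac{s-q+k}2)},
\end{displaymath}
which gives the first claim.

Moreover, $z$ has density proportional to $(1-|z|^2)^{(s-p-1)/2}$. The last column of $g_{--}^{-1}$ has squared length $1-|z|^2$, whose $j$-th moment is therefore $(\frac{s-p+1}2)_j/(\frac{s+1}2)_j$. By right $K$-invariance, the direction of this column is uniform and independent of its length. A coordinate of a uniform unit vector in $\R^q$ has $2j$-th moment $(\frac12)_j/(\frac q2)_j$.
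\endproof

Next we move the weight. Let $Y$ be the $n\times q$ matrix formed by the last $q$ columns of $g$, and let $M_0$ be its value at the identity. For an $n\times q$ matrix $M$ such that $M^TJM$ is negative definite, we set $\Psi_M(g):=|\det M^TY|$. We may write $M=(\gamma^{-1})^TM_0C$ with $\gamma\in G$ and $C\in\mathrm{GL}(q)$ depending smoothly on $M$. Then
\begin{equation}\label{eq_moved}
\Psi_M(g)=|\det C|\,\Psi(\gamma^{-1}g),\qquad(\det C)^2=\det(-M^TJM).
\end{equation}

\begin{Lemma}\label{lemma_cayley}
Let $P$ be a right $K$-invariant polynomial on $G$. There are an integer $m\geq0$ and a constant coefficient differential operator $D$ in $M$, homogeneous of order $2mq$, such that
\begin{displaymath}
D\,\Psi_M^{2m-s}=b(s)\,P\,\Psi_M^{-s},\qquad b(s):=\prod_{r=1}^{2m}(r-s)_q.
\end{displaymath}
In particular $b(0)\neq0$.
\end{Lemma}

\proof
Write $g=(X,Y)$. By the first fundamental theorem for $K$, $P$ is a polynomial in the entries of $XX^T$ and $YY^T$. On $G$ we have $XX^T-YY^T=J$, so that $YY^T$ suffices.

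The expressions $Y\operatorname{adj}(Y^TJY)Y^T$ and $\det(Y^TJY)$ are $\mathrm{SL}(q)$-invariants of degree $2q$ in $Y$. Hence they are quadratic in the maximal minors $Y_I$. On $G$ they equal $\pm YY^T$ and $\pm1$. It follows that $P$ is a homogeneous polynomial of some even degree $2m$ in the $Y_I$.

Let $D$ be the same polynomial in the minors $(\partial_M)_I$. By the chain rule, $(\partial_M)_I$ acts on a function of $M^TY$ as $Y_I$ times the Cayley operator. Now apply \eqref{eq_cayley} $2m$ times.
\endproof

\begin{Proposition}\label{prop_mean}
If $P$ is a polynomial on $G$, then $\E_s[P]$ is rational in $s$ and regular at $0$, and $\E_0[P]$ is the invariant mean of $P$.
\end{Proposition}

\proof
We may average $P$ over $K$ from the right. By Lemma \ref{lemma_cayley} and \eqref{eq_moved},
\begin{displaymath}
\frac1{N(s)}\int_GP\,\Psi_M^{-s}dg=\frac{N(s-2m)}{b(s)N(s)}\,D\det(-M^TJM)^{m-s/2}.
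\end{displaymath}
The right hand side is regular at $s=0$. Its value there is independent of $M$, since $D$ then acts on a polynomial of degree $2mq$. For $C=I$, the left hand side is $\E_s[P(\gamma\,\cdot)]$. Thus $\E_0$ is left invariant, and clearly $\E_0[1]=1$.
\endproof

Let us introduce
\begin{align*}
w_+(s)&:=\frac{\sin\frac\pi2(n-s)}{\sin\frac\pi2(p-s)},&u_+(s)&:=\frac{\Gamma(\frac{n-s}2)\Gamma(\frac p2)}{\Gamma(\frac n2)\Gamma(\frac{p-s}2)},\\
c_j^+(s)&:=\frac{(\frac s2)_j(\frac{s-p+2}2)_j}{j!\,(\frac q2)_j},&\chi^+_{j,s}(\xi)&:=|\xi_+|^{-s-2j}|\xi_-|^{2j},
\end{align*}
and their counterparts with index $-$. Note that $w_\pm$ has period $2$ and that $u_\pm(0)=1$.

\begin{Lemma}\label{lemma_density}
Let $\xi\in\Sigma_\pm$ and let $s$ be large. Under $\E_s$, the density of $\eta=g^T\xi$ on $\Sigma_\pm$ is
\begin{displaymath}
\frac{u_\pm(s)w_\pm(s)}{n\omega_n}\sum_{j\geq0}c_j^\pm(s)\,\chi^\pm_{j,s}(\xi)\,\chi^\pm_{j,s}(\eta).
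\end{displaymath}
\end{Lemma}

\proof
We treat the sign $+$, and we may replace $g^T$ by $g$. Let $e$ be the first basis vector and $a_\rho$ the boost in the first and last coordinates. By $K$-invariance we may assume that $\xi=a_\rho e$ and $\eta=a_\sigma e$. The elements mapping $\xi$ to $\eta$ are $a_\sigma ha_\rho^{-1}$, with $h$ in the stabilizer $G'=\mathrm O(p-1,q)$ of $e$. We mark the objects attached to $G'$ by a prime, and normalize its Haar measure so that $dg=d\eta\,dh$.

The upper left block of $a_\sigma ha_\rho^{-1}$ is
\begin{displaymath}
\begin{pmatrix}\cosh\sigma\cosh\rho-\sinh\sigma\sinh\rho\,h_{nn}&\sinh\sigma\,h_{n+}\\-\sinh\rho\,h_{+n}&h_{++}\end{pmatrix}.
\end{displaymath}
Since $h^{-1}=Jh^TJ$, the Schur complement $h_{--}-h_{-+}h_{++}^{-1}h_{+-}$ equals $(h_{--}^T)^{-1}$. Taking determinants, we find
\begin{equation}\label{eq_factor}
\Psi(a_\sigma ha_\rho^{-1})=\Psi'(h)\cosh\sigma\cosh\rho\,\big(1-c'(h)\tanh\sigma\tanh\rho\big).
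\end{equation}
We raise this to the power $-s$, expand by the binomial series and use Lemma \ref{lemma_hua} for $G'$. Because
\begin{equation}\label{eq_coefficient}
\frac{(s)_{2j}}{(2j)!}\,\E'_s[c'^{\,2j}]=c_j^+(s),
\end{equation}
the density is $N'(s)/N(s)$ times the series in the statement.

To find this factor, take $\rho=0$. The total mass is $1$, whence
\begin{displaymath}
\frac{N(s)}{N'(s)}=\int_{\Sigma_+}|\eta_+|^{-s}d\eta=\frac{2\pi^{n/2}}{\Gamma(\frac p2)}\,\frac{\Gamma(\frac{s-n+2}2)}{\Gamma(\frac{s-p+2}2)}=\frac{n\omega_n}{u_+(s)w_+(s)}.
\end{displaymath}
The last equality is the reflection formula.
\endproof

If $Q(\xi)=Q(\eta)\neq0$, the set $\{g\in G:g^T\xi=\eta\}$ is a coset of an orthogonal group of an $(n-1)$-dimensional space. For a polynomial $P$ on $G$, we let $\Pi[P](\xi,\eta)$ be its invariant mean over this coset. The operator $\Pi$ is linear and commutes with the actions of $G\times G$.

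For a fixed integer $m\geq0$, we put
\begin{displaymath}
t:=s-2m,\qquad d_j^\pm(s):=\frac{N(t)}{N(s)}\,u_\pm(t)\,c_j^\pm(t),\qquad\chi_j:=|\xi_+|^{2m-2j}|\xi_-|^{2j}.
\end{displaymath}

\begin{Lemma}\label{lemma_fibre}
The $d_j^\pm$ are holomorphic near $0$. We have $d_j^\pm(0)=0$ for $j>m$ and $d_j^+(0)=d^-_{m-j}(0)$ for $j\leq m$. Moreover,
\begin{displaymath}
\Pi[\Psi^{2m}](\xi,\eta)=\sum_{j=0}^md_j^+(0)\,\frac{\chi_j(\xi)}{Q(\xi)^m}\,\frac{\chi_j(\eta)}{Q(\eta)^m}.
\end{displaymath}
\end{Lemma}

\proof
Holomorphy follows from Lemma \ref{lemma_hua}. For $j>m$, the factor $(t/2)_j$ vanishes at $s=0$. For $j\leq m$ we have
\begin{displaymath}
u_+(-2m)\,c_j^+(-2m)=\binom mj\frac{(\frac n2)_m}{(\frac p2)_{m-j}(\frac q2)_j},
\end{displaymath}
which is unchanged if we exchange $p$ with $q$ and $j$ with $m-j$.

Let $\xi,\eta\in\Sigma_+$. By Proposition \ref{prop_mean} for $G'$ and by \eqref{eq_factor}, the left hand side of the last formula is the value at $s=0$ of
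\begin{displaymath}
\frac{N'(t)}{N'(s)}\,(\cosh\sigma\cosh\rho)^{2m}\;\E'_t\big[(1-c'\tanh\sigma\tanh\rho)^{2m}\big].
\end{displaymath}
The previous proof shows that $N'(t)/N'(s)=N(t)u_+(t)/(N(s)u_+(s))$. Expanding and using \eqref{eq_coefficient} at $-2m$, we get the claim on $\Sigma_+$. On $\Sigma_-$ it follows from the symmetry of the coefficients. Finally, both sides are invariant under simultaneous scaling of $\xi$ and $\eta$.
\endproof

\section{The leading term}

We will compare $\E_s$ with a simpler integral in which the variables are separated. For a function $U$ on $\{Q(\xi)=Q(\eta)\neq0\}$, set
\begin{displaymath}
\M_s(U):=\frac1{n\omega_n}\sum_\pm w_\pm(s)\int_{\Sigma_\pm}\int_{\Sigma_\pm}U(\xi,\eta)\,|\xi|^{-s}|\eta|^{-s}\,d\xi\,d\eta.
\end{displaymath}
We fix $l$ and write $e:=e_l$. A pair $(F,H)$ of real, even, homogeneous functions of integer degrees $\alpha,\beta$ is called \emph{admissible} if $\alpha+\beta=-n$, if $\beta\equiv l\pmod2$, and if $F$ and $H$ become smooth on $\R^n\setminus\{0\}$ after multiplication by a power of $Q$.

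\begin{Lemma}\label{lemma_model}
If $(F,H)$ is admissible, then $\M_s(F\otimes H)=[a,b]_l\,s^e+O(s^{e+1})$, where
\begin{displaymath}
a:=\int F\,(Q-i0)^{\beta/2},\qquad b:=\frac{i^{-q}}{n\omega_n}\int H\,(Q-i0)^{\alpha/2}.
\end{displaymath}
\end{Lemma}

\proof
Let $s$ be real, $\lambda:=(\beta+s)/2$ and $\lambda':=(\alpha+s)/2$. The integral of $F|\xi|^{-s}$ over $\Sigma_\pm$ equals that of $FQ_\pm^\lambda$ over the unit sphere. Put
\begin{displaymath}
x:=\int_{S^{n-1}}F\,(Q-i0)^\lambda,\qquad y:=\frac1{n\omega_n}\int_{S^{n-1}}H\,(Q-i0)^{\lambda'}.
\end{displaymath}
These are analytic in $s$, with values $a$ and $i^qb$ at $s=0$. Solving \eqref{eq_i0} for $Q_\pm^\lambda$, we obtain
\begin{equation}\label{eq_model}
\M_s(F\otimes H)=\frac{w_+\im(e^{i\pi\lambda}x)\im(e^{i\pi\lambda'}y)+w_-\im x\im y}{\sin\pi\lambda\,\sin\pi\lambda'}.
\end{equation}
Write $\theta:=\pi s/2$.

Suppose that $n$ is even. Then
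\begin{equation}\label{eq_w}
(-1)^{n/2}w_-=(-1)^qw_+,\qquad w_+=\begin{cases}i^q&q\text{ even},\\i^{q-1}\tan\theta&q\text{ odd}.\end{cases}
\end{equation}
For odd $l$, the right hand side of \eqref{eq_model} is
\begin{displaymath}
w_+\big(\re x\re y-(-1)^q\im x\im y+O(s)\big).
\end{displaymath}
This gives the first row of \eqref{eq_table} if $q$ is even, and the second if $q$ is odd. For even $l$, it is
\begin{displaymath}
w_+\Big((\re x+\cot\theta\im x)(\re y+\cot\theta\im y)+(-1)^q\,\frac{\im x\im y}{\sin^2\theta}\Big).
\end{displaymath}
If $q$ is even, this gives the third row. If $q$ is odd, it simplifies to $i^{q-1}(\im(xy)+\tan\theta\re(xy))$, which gives the first row.

Suppose that $n$ is odd. The denominator in \eqref{eq_model} is $-\frac12\sin\frac{\pi n}2\sin\pi s$. If $q$ is even, then $w_+$ is constant, and $w_-$ divided by the denominator is $i^q/\sin^2\theta$. The leading term is thus $\frac4{\pi^2s^2}\im a\im b$. If $p$ is even, the roles of $w_\pm$ are exchanged, and the leading term is $\frac4{\pi^2s^2}\im(i^\beta a)\im(i^{-\beta}b)$. This gives the last two rows.
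\endproof

If $U$ is a linear combination of admissible products, we denote the coefficient of $s^e$ in $\M_s(U)$ by $\Lead(U)$. By Lemma \ref{lemma_model}, the functional $\Lead$ is invariant under $G\times G$.

In one case we will need an exact cancellation between the two quadrics. It comes from the contour argument which is customary for bilateral hypergeometric sums.

\begin{Lemma}\label{lemma_cancel}
Let $R$ be a polynomial of degree at most $\frac n2+2m-2$. For small $s\neq0$,
\begin{displaymath}
\sum_{j\geq0}d_j^+(s)\,R(j)=\sum_{j\geq0}d_j^-(s)\,R(-\tfrac t2-j).
\end{displaymath}
\end{Lemma}

\proof
Consider
\begin{displaymath}
\Omega(\nu):=\frac{\Gamma(-\nu)\,\Gamma(\nu+\frac t2)}{\Gamma(\nu+\frac q2)\,\Gamma(\frac{p-t}2-\nu)}.
\end{displaymath}
Its poles are at $\nu=j$ and $\nu=-\frac t2-j$, where $j\geq0$. The residues are
\begin{displaymath}
-\frac{\Gamma(\frac t2)\,c_j^+(t)}{\Gamma(\frac q2)\Gamma(\frac{p-t}2)}\qquad\text{and}\qquad\frac{\Gamma(\frac t2)\,c_j^-(t)}{\Gamma(\frac p2)\Gamma(\frac{q-t}2)}.
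\end{displaymath}
They are $-d_j^+(s)$ and $d_j^-(s)$ up to a common non-zero factor. On circles of radius $k+\frac12$, $k\to\infty$, the reflection formula and Stirling's formula give $\Omega(\nu)=O(|\nu|^{\re t-n/2})$. Hence $\Omega R=O(|\nu|^{\re s-2})$ on these circles, and the residues of $\Omega R$ sum to zero.
\endproof

\begin{Proposition}\label{prop_scalar}
Let $(F,H)$ be admissible and smooth on $\R^n\setminus\{0\}$. Then
\begin{displaymath}
I(s):=\E_s\Big[\Psi(g)^{2m}\int F(\xi)H(g^T\xi)\Big]
\end{displaymath}
extends meromorphically to $\C$, continuously in $F$ for the $C^\infty$ topology, and
\begin{displaymath}
I(s)=\Lead\big(\Pi[\Psi^{2m}]\,F\otimes H\big)\,s^e+O(s^{e+1}).
\end{displaymath}
\end{Proposition}

\proof
Put $\lambda:=(\beta+t)/2$ and $\lambda':=(\alpha+t)/2$. By Lemma \ref{lemma_density}, for large $s$ we have
\begin{equation}\label{eq_series}
I(s)=\frac1{n\omega_n}\sum_\pm w_\pm(s)\sum_{j\geq0}d_j^\pm(s)F_j^\pm(s)H_j^\pm(s),
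\end{equation}
where
\begin{displaymath}
F_j^\pm(s):=\int F\chi_{j,t}^\pm\,Q_\pm^\lambda,\qquad H_j^\pm(s):=\int H\chi_{j,t}^\pm\,Q_\pm^{\lambda'}.
\end{displaymath}
The interchange of sum and integral is justified because the $c_j^\pm(t)$ are positive for large $t$.

Let us continue the series. Using the cross-section $|\xi_+|=1$, we get
\begin{displaymath}
F_j^+(s)=\int_0^1\varphi(y)\,(1-y)^{j+q/2-1}y^\lambda\,dy,
\end{displaymath}
where $\varphi$ is bounded, smooth on $[0,1)$, and independent of $j$ and $s$. We expand $\varphi$ at $0$ by Taylor's formula and use the beta integral. This shows that $F_j^+(s)=O(j^{-\re\lambda-1})$, locally uniformly away from the poles, with a constant controlled by finitely many derivatives of $F$. The same applies to $F_j^-$ and $H_j^\pm$. Stirling's formula gives $c_j^\pm(t)=O(j^{\re t-n/2})$.

Since $\lambda+\lambda'=t-\frac n2$, the terms of \eqref{eq_series} are $O(j^{-2})$ for every $s$ outside a discrete set. This proves the meromorphic continuation and the continuity in $F$. By the maximum principle, a common bound for the order of the terms at $s=0$ also holds for their sum.

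By Lemma \ref{lemma_fibre}, the function $\M_s(\Pi[\Psi^{2m}]F\otimes H)$ is obtained from \eqref{eq_series} by replacing $d_j^\pm(s)$, and the restriction of $\chi^\pm_{j,t}$ to the unit sphere, with their values at $s=0$. We must show that this does not change the expansion up to order $s^e$.

The distribution $Q_\pm^\lambda$ is regular at $s=0$ if $\beta$ is odd, and has at most a simple pole if $\beta$ is even. The same holds for $Q_\pm^{\lambda'}$ and $\alpha$. For even $n$, the order of $w_\pm$ is given by \eqref{eq_w}. For odd $n$, $w_\pm$ has at most a simple pole. It follows that each product $w_\pm F_j^\pm H_j^\pm$ is $O(s^e)$, except when $p,q$ are odd and $l$ is even. Outside this case, the replacement changes every term by $O(s^{e+1})$, and we are done.

In the remaining case, $e=0$, $w_\pm=O(s)$ and $(-1)^{n/2}w_-=-w_+$. Let $r:=m-1-\beta/2$ and $r':=m-1-\alpha/2$, so that $r+r'=\frac n2+2m-2$. We agree that $\delta_r=0$ for $r<0$. Separating the polar part of $Q_\pm^\lambda$, we write
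\begin{displaymath}
F_j^\pm(s)=\frac2s(\pm1)^rR_F(\nu_j^\pm)+\tilde F_j^\pm(s),\qquad\nu_j^+:=j,\quad\nu_j^-:=-\tfrac t2-j,
\end{displaymath}
where $\tilde F_j^\pm$ is holomorphic at $0$ and
\begin{displaymath}
R_F(\nu):=\big\langle\delta_r,\;F\,|\xi_+|^{-t-2\nu}|\xi_-|^{2\nu}\big\rangle.
\end{displaymath}
On the sphere we have $|\xi_\pm|^2=(1\pm Q)/2$. Hence $R_F$ is a polynomial in $\nu$ of degree at most $r$, with coefficients holomorphic in $s$. We decompose $H_j^\pm$ in the same way and multiply out. On a small circle $|s|=\epsilon$, the terms of all four resulting series are $O(j^{-2+2\epsilon})$, so we may treat these series separately.

The products of the two polar parts contribute
\begin{displaymath}
\frac{4w_+}{n\omega_ns^2}\sum_{j\geq0}\big(d_j^+\,(R_FR_H)(\nu_j^+)-d_j^-\,(R_FR_H)(\nu_j^-)\big),
\end{displaymath}
which vanishes identically by Lemma \ref{lemma_cancel}. The corresponding sum also vanishes after the replacement, because $d_j^+(0)=d^-_{m-j}(0)$ and $\chi^+_{j,-2m}=\chi^-_{m-j,-2m}$. All other products contain $w_\pm=O(s)$ and at most one factor $1/s$. They are holomorphic at $0$, and the replacement does not change their values there.
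\endproof

\section{The mean of a dual curvature measure}

It remains to pass from functions to tensors. We first replace $\Psi^{2m}$ by more general polynomials.

\begin{Proposition}\label{prop_polynomial}
Let $(F,H)$ be as in Proposition \ref{prop_scalar}, and let $P$ be a real right $K$-invariant polynomial on $G$. Then $\E_s[P(g)\int F(\xi)H(g^T\xi)]$ extends meromorphically to $\C$ and equals
\begin{displaymath}
\Lead\big(\Pi[P]\,F\otimes H\big)\,s^e+O(s^{e+1}).
\end{displaymath}
\end{Proposition}

\proof
Take $m$, $D$ and $b(s)$ from Lemma \ref{lemma_cayley}, and set
\begin{displaymath}
I(s,M):=\frac1{N(s)}\int_G\Psi_M(g)^{2m-s}\Big(\int F(\xi)H(g^T\xi)\Big)dg.
\end{displaymath}
By \eqref{eq_moved}, this is $|\det C|^{2m-s}$ times the function $I(s)$ of Proposition \ref{prop_scalar} for the pair $(F\circ(\gamma^{-1})^T,H)$. Hence $I(s,M)$ is meromorphic in $s$ and smooth in $M$. As $\Pi$ is equivariant and $\Lead$ is invariant, we obtain
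\begin{equation}\label{eq_in_M}
I(s,M)=\Lead\big(\Pi[\Psi_M^{2m}]\,F\otimes H\big)\,s^e+O(s^{e+1}),
\end{equation}
and this expansion may be differentiated in $M$.

We apply $D$ at $M=M_0$. For large $s$, and hence for all $s$, the left hand side becomes $b(s)$ times the mean in the statement. The polynomials $\Psi_M^{2m}$ span a finite-dimensional space, which contains $D\Psi_M^{2m}=b(0)P$. On this space $\Lead(\Pi[\,\cdot\,]F\otimes H)$ is a linear functional. Therefore the coefficient on the right hand side of \eqref{eq_in_M} becomes $b(0)\Lead(\Pi[P]F\otimes H)$. Since $b(0)\neq0$, the claim follows.
\endproof

\proof[Proof of Theorem \ref{mainthm_local}]
By \eqref{eq_pairing}, we have to average $\int\Theta$, where
\begin{displaymath}
\Theta(g,\xi):=\tr\big(S(\xi)\,gT(g^T\xi)g^T\big).
\end{displaymath}
We have $-I\in K$, and \eqref{eq_def_c} and \eqref{eq_def_ball} only depend on the even parts of $T$ and $S$. We may thus assume that $S$ and $T$ are even. On the coset $\{g^T\xi=\eta\}$, the function $\Theta$ is a polynomial in $g$. We write $\Pi[\Theta](\xi,\eta)$ for its invariant mean.

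Let $T^K(\eta):=\int_KkT(k^T\eta)k^Tdk$, and let $\Theta^K$ be defined with $T^K$ instead of $T$. Since $\Psi$ is right $K$-invariant, $\E_s[\int\Theta]=\E_s[\int\Theta^K]$. The function $\Pi[\Theta^K]$ is the average of $\Pi[\Theta]$ over $K$ in the variable $\eta$, so that also $\M_s(\Pi[\Theta])=\M_s(\Pi[\Theta^K])$.

We apply Po\'enaru's theorem to a smooth equivariant map which agrees with $T^K$ on the unit sphere, and then extend the coefficients homogeneously. This gives $T^K=\sum_kH_kT_k$. Here the $T_k$ are homogeneous $K$-equivariant polynomials, necessarily of even degree, and the $H_k$ are smooth, even and homogeneous. The expression $gT_k(g^T\xi)g^T$ is a polynomial in $g$ and $\xi$ which is right $K$-invariant in $g$. Expanding it in monomials in $\xi$, we see that $\Theta^K$ is a finite sum of terms $P(g)F(\xi)H(g^T\xi)$ as in Proposition \ref{prop_polynomial}. Consequently $\E_s[\int\Theta]$ is meromorphic, and
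\begin{equation}\label{eq_compare}
\E_s\Big[\int\Theta\Big]=\M_s\big(\Pi[\Theta]\big)+O(s^{e+1}).
\end{equation}

Let us compute $\Pi[\Theta]$. The group $\{h\in G:h^T\eta=\eta\}$ acts on $\eta^\perp$ as the full orthogonal group of $Q|_{\eta^\perp}$. Its representation on $\wedge^l\eta^\perp$ is absolutely irreducible. Hence the invariants in $\wedge^l\eta^\perp\otimes\wedge^l\eta^\perp$ form the line spanned by $\wedge^lJ_\eta$. The linear form $\tr(\,\cdot\,{\wedge^l}J)$ is invariant. It takes the value $\binom{n-1}l$ on $\wedge^lJ_\eta$, because $J_\eta J$ is a projection of rank $n-1$. Finally, $gJ_\eta g^T=J_\xi$ whenever $g^T\xi=\eta$. It follows that $\Pi[\Theta]=F\otimes H$ with
\begin{displaymath}
F(\xi):=\tr\big(S(\xi)\,{\wedge^l}J_\xi\big),\qquad H(\eta):=\binom{n-1}l^{-1}\tr\big(T(\eta)\,{\wedge^l}J\big).
\end{displaymath}

This pair is admissible, with $\alpha=l-n$ and $\beta=-l$. By \eqref{eq_def_c} and \eqref{eq_def_ball}, the numbers in Lemma \ref{lemma_model} are
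\begin{displaymath}
a=\Phi(\Ball),\qquad b=\frac{(n-l)\omega_{n-l}}{n\omega_n\binom{n-1}l}\,C_l(B,f)=\binom nl^{-1}\frac{\omega_{n-l}}{\omega_n}\,C_l(B,f).
\end{displaymath}
The theorem now follows from \eqref{eq_compare} and Lemma \ref{lemma_model}.
\endproof

\proof[Proof of Theorem \ref{mainthm_global}]
Since $-I\in K$, we may replace $-g$ by $g$. The mixed volume $V(A[n-l],B[l])$ is $\frac1n$ times the integral over the sphere of the support function $h_A$ against the mixed discriminant of $n-1-l$ copies of $\nabla^2h_A$ and $l$ copies of $\nabla^2h$, all restricted to $\xi^\perp$ \cite{schneider}. Hence there is a real smooth translation invariant curvature measure $\Phi$ of degree $l$ such that
\begin{displaymath}
\Phi(B,1)=\binom nlV\big(A[n-l],B[l]\big)
\end{displaymath}
for all $B$. For $\tau>0$, Steiner's formula for the euclidean form $J_\tau$ gives
\begin{displaymath}
\Phi(\Ball_\tau,1)=\tau^{-q/2}\,\omega_l\,C^\tau_{n-l}(A,1).
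\end{displaymath}
Both sides are holomorphic on $\C\setminus(-\infty,0]$. Letting $\tau\to-1$ from above, we get $\Phi(\Ball)=i^{-q}\omega_l\,\mu_{n-l}(A)$. We conclude by applying Theorem \ref{mainthm_local} with $f=1$.
\endproof

\end{document}
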